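# Josephson equations, revival period, and bistability of an ultradilute quantum liquid beyond the two-mode approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Josephson dynamics of a one-dimensional ultradilute quantum liquid from the extended Gross-Pitaevskii equation, with error bounds and without assuming weak interactions. The only small parameter is the tunneling energy. We obtain the Josephson frequency uniformly from the noninteracting limit to finite interactions, and we prove that localization revivals occur in the full equation. Each revival is a $2\pi$ phase slip, and the period grows logarithmically as the initial imbalance decreases. For repulsive mean-field interactions and a thin, high barrier, we prove that stable Josephson oscillations coexist with a polarized ground state over an interval of particle numbers. For any fixed barrier, localization disappears at small particle number for both signs of the interaction, and at large particle number for the repulsive sign.

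## I. Introduction

In a Bose mixture with nearly balanced mean-field interactions, the Lee-Huang-Yang (LHY) energy can bind the atoms into an ultradilute liquid [1,2]. In one dimension this energy is attractive and dominates at low density. The liquid is phase coherent, so a barrier turns it into a Josephson junction whose compressibility can have either sign.

Wysocki, Jachymski, Astrakharchik, and Tylutki [3] found numerically that such a junction can show localization revivals in place of Josephson oscillations. They reported that the revivals set in exactly where the ground state becomes polarized, and that a liquid with attractive mean-field interactions localizes at every interaction strength. The analytical descriptions of this junction [3–5] rest on the two-mode model (TMM) [6,7], which freezes the density profile in each well. Polarized droplets at a barrier have been studied numerically [8,9], as have symmetry-breaking loops in dual-core traps [10].

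The TMM has been justified rigorously for weak nonlinearity, comparable to the tunneling splitting [11–13], and a normal form has been justified near a symmetry-breaking bifurcation [14]. The most recent theorem for competing nonlinearities, due to Curran *et al.* [15], is also restricted to small norm. At finite interaction one expects a pendulum, with coefficients given by the compressibility and by an integral of the inverse density [16,17]. To our knowledge, this expectation has not been derived with a controlled error, even for an ordinary condensate.

In this work we give that derivation. It turns the revivals of Ref. [3] into a proven property of the full equation, with an explicit amplitude and period. We also show that neither of the two statements quoted above from Ref. [3] holds in general. The use of conserved energy to control modulated states follows work on solitons and vortices [18,19]. The additional ingredient is an estimate of the current under the barrier that does not depend on the barrier's shape.

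Section II introduces the model and the basic inequalities. We derive the Josephson equations in Sec. III and the Bogoliubov frequency in Sec. IV. Section V applies them to repulsive and attractive interactions, and Sec. VI concludes.

## II. Model and methods

We use the dimensionless extended Gross-Pitaevskii equation of Ref. [3],

$$
i\partial_t\Psi=[H+g(|\Psi|)]\Psi,\qquad H=-\tfrac12\partial_x^2+V,\qquad g(r)=sr^2-r, \tag{1}
$$

where $s=\pm1$ is the sign of the mean-field interaction. The potential is $V=\frac12\omega_{\rm ho}^2x^2+B(x)$, with any even, bounded, continuous barrier $B\ge0$. The lowest levels of $H$ are $E_0<E_1<E_2$. Finite-energy solutions exist for all times [20]. They conserve $N=\int|\Psi|^2dx$ and

$$
\mathcal E=\int\left(\tfrac12|\Psi'|^2+V|\Psi|^2+\tfrac s2|\Psi|^4-\tfrac23|\Psi|^3\right)dx .
$$

The imbalance between the two half-lines is $z=(N_L-N_R)/N$.

Let $u>0$ be an even stationary state with norm $N=2M$ and chemical potential $\mu$. It is the zero mode of the nonnegative operator $L=H-\mu+g(u)$. We set $W=ug'(u)=2su^2-u$. For functions on $x>0$ such that $uf$ has finite energy, we define

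$$
\langle f\rangle=\frac1M\int_0^\infty u^2f\,dx,\qquad D(f,p)=\tfrac12\langle f'p'\rangle,\qquad D_+(f,p)=D(f,p)+\langle Wfp\rangle . \tag{2}
$$

We abbreviate $D(f)=D(\bar f,f)$, likewise for $D_+$, and put $\|f\|^2=\langle|f|^2\rangle+D(f)$. Integration by parts shows that $MD(f)$ and $MD_+(f)$ are the half-line quadratic forms of $L$ and $L+W$ evaluated on $uf$.

We write a state of norm $N$ as $\Psi(\mp x,t)=e^{-i\mu t}u(x)v_{L,R}(x,t)$ for $x>0$, with $v_L(0)=v_R(0)$. Its energy is exactly

$$
\frac{\mathcal E[\Psi]-\mathcal E[u]}{M}=F(v_L)+F(v_R),
$$
$$
F(v)=D(v)+\left\langle(|v|-1)^2\left[\tfrac s2u^2(|v|+1)^2-\tfrac13u(2|v|+1)\right]\right\rangle. \tag{3}
$$

For test functions with $f_L(0)=f_R(0)$, Eq. (1) becomes

$$
i\frac{d}{dt}\sum_j\langle f_jv_j\rangle=\sum_j\left[D(f_j,v_j)+\langle f_jG_jv_j\rangle\right],\qquad G_j=g(u|v_j|)-g(u). \tag{4}
$$

Let $\Gamma$ and $\kappa$ be the minima of $D(f)$ and $D_+(f)$ under the constraints $\langle f\rangle=0$ and $\langle f^2\rangle=1$. We assume that, for some constant $K$,

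$$
N\le K,\qquad V-\mu+g(u)\ge-K,\qquad \Gamma,\kappa\ge1/K. \tag{5}
$$

The last condition says that a single well has no soft mode. For the lowest even state, $\kappa\ge0$ holds automatically, so this is only a nondegeneracy condition. We verify (5) in concrete cases in Sec. V. In Secs. II–IV, the constants $C$, $c$, and those in $O(\cdot)$ depend only on $K$.

Let $x_*$ be the median of the well, defined by $\int_0^{x_*}u^2dx=M/2$. Two inequalities will be used throughout:

$$
\sup|uf|\le C\sqrt N\,\|f\|,\qquad \langle|f-f(x_*)|^2\rangle\le\frac2\Gamma D(f). \tag{6}
$$

The first is the Sobolev inequality combined with (5). For the second, split $f-f(x_*)$ into its parts on the two sides of $x_*$. Each part $p$ satisfies $|\langle p\rangle|^2\le\frac12\langle|p|^2\rangle$, and hence $D(p)\ge\frac\Gamma2\langle|p|^2\rangle$. It follows that $|W|\le Cu\le C\sqrt N$ and $|f(x_*)|\le C\|f\|$. Also, $D_+(f)\ge c\|f\|^2$ whenever $\langle f\rangle=0$.

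We define the tunneling energy as in Ref. [16], with the integration limit fixed at the median:

$$
\Delta=\left(N\int_0^{x_*}\frac{dx}{u^2}\right)^{-1},\qquad \chi(x)=N\Delta\int_0^{\min(x,x_*)}\frac{dx'}{u^2},\qquad\zeta=1-\chi. \tag{7}
$$

It plays the role of $2J$ in the TMM. A weak link means $\Delta\le c$, and we write

$$
\ell=\ln(1/\Delta),\qquad \varepsilon=\sqrt\Delta\,\ell .
$$

For $0\le x\le x_*$, the truncated function $\zeta_x=\min(\zeta,\zeta(x))$ satisfies

$$
D(\zeta_x,f)=\Delta\,[f(x)-f(x_*)]. \tag{8}
$$

Apply the second inequality of (6) to $\zeta_x$, as in Muckenhoupt's argument [21]. This gives $\zeta(x)\le2\Delta/[\Gamma\nu(x)]$, where $\nu(x)=M^{-1}\int_0^xu^2$. Since also $\zeta\le1$, integration over $\nu$ bounds $\langle\zeta\rangle$. Together with (8) at $x=0$, we obtain

$$
\langle\zeta\rangle\le C\Delta\ell,\qquad\|\zeta\|\le C\sqrt\Delta,\qquad|f(0)|\le C\|f\|/\sqrt\Delta . \tag{9}
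$$

Because $|\langle W\zeta f\rangle|\le C\langle\zeta\rangle\sup|uf|$, both forms obey

$$
D(\zeta,f),\ D_+(\zeta,f)=\Delta f(0)+O(\Delta\ell\,\|f\|). \tag{10}
$$

The response of a well to added atoms is the function $k$ that minimizes $D_+$ at $\langle k\rangle=1$. With $\Lambda=D_+(k)$, it satisfies

$$
D_+(k,f)=\Lambda\langle f\rangle,\qquad k=2N\partial_N\ln u,\qquad\Lambda=2N\frac{d\mu}{dN}. \tag{11}
$$

The last two identities follow by differentiating $Lu=0$ at fixed $V$, which the implicit function theorem permits because $\kappa>0$. Taking $f=k-1$ and $f=1$ gives

$$
\|k-1\|\le C\sqrt N,\qquad\Lambda=\langle W\rangle-D_+(k-1)\le\langle W\rangle. \tag{12}
$$

Taking $f=\zeta_x$ gives $\Delta[k(x)-k(x_*)]=\langle(\Lambda-Wk)\zeta_x\rangle$. Hence $|k-1|\le C\sqrt N\ell$ on $[0,x_*]$. The function $\tilde k=k-k(0)\zeta$ therefore vanishes at the origin and satisfies

$$
\|\tilde k-k\|\le C\varepsilon,\qquad \sup_{[0,x_*]}|\tilde k|\le C\ell,\qquad D_+(\tilde k,f)=\Lambda\langle f\rangle+O(\varepsilon\|f\|). \tag{13}
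$$

## III. Beyond the two-mode approximation

Consider a weak link with $|\Lambda|\ge1/K$. We start from any state of norm $N$ and imbalance $z_0$ such that

$$
|z_0|\le K\sqrt\Delta,\qquad\|v_{L,R}-1\mp z_0k/2\|^2\le K\Delta\varepsilon. \tag{14}
$$

The two wells thus start in phase, each close to its own equilibrium. An example is the normalized pair $1\pm\beta\tilde k/2$ with $\beta=O(\sqrt\Delta)$.

We define the phases $\theta_j=\arg\langle\tilde kv_j\rangle$ and $\varphi=\theta_L-\theta_R$, and write

$$
v_j=e_j(1+\xi_j),\qquad e_j=e^{i\theta_j},\qquad\xi_j=a_j+ib_j,\qquad\langle\tilde kb_j\rangle=0 .
$$

We work on a time interval where $\|\xi_j\|\le K_1\sqrt\Delta$. Constants may depend on $K_1$ until we fix it at the end. By (6), $\varphi$ equals the phase difference between the two medians up to $O(\sqrt\Delta)$. The populations give $\langle a_{L,R}\rangle=\pm z/2+O(\Delta)$.

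**Energy.** We separate the compression of each well from the deformation under the barrier:

$$
\xi_j=\langle a_j\rangle\tilde k+c_j\zeta+\eta_j,\qquad c_j=\xi_j(0).
$$

Then $\eta_j(0)=0$, and (9) gives $c_j=O(1)$ and $\|\eta_j\|=O(\sqrt\Delta)$. The interaction energy density has a locally Lipschitz Hessian in $\Psi$, so its Taylor remainder is $O(|u\xi_j|^3)$. Hence

$$
F(v_j)=D_+(a_j)+D(b_j)+O(\Delta^{3/2}).
$$

By (10) and (13), all cross terms between the three parts of $\xi_j$ are $O(\Delta\varepsilon)$. The first two parts contribute $\Lambda z^2/4$ and $\Delta|c_j|^2$ to the same accuracy. With $d=v_L(0)-(e_L+e_R)/2$ we have $|c_L|^2+|c_R|^2=1-\cos\varphi+2|d|^2$. Therefore

$$
\sum_jF(v_j)=\mathcal H(z,\varphi)+2\Delta|d|^2+\sum_j\left[D_+(\operatorname{Re}\eta_j)+D(\operatorname{Im}\eta_j)\right]+O(\Delta\varepsilon), \tag{15}
$$

where $\mathcal H=\frac12\Lambda z^2+\Delta(1-\cos\varphi)$.

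Equations (9) and (13) give $\langle\operatorname{Re}\eta_j\rangle=O(\Delta\ell)$ and $\langle\tilde k\operatorname{Im}\eta_j\rangle=O(\Delta\ell^2)$. By (5), each bracket in (15) is then at least $c\|\eta_j\|^2-C\Delta\varepsilon$. Define the residual

$$
R=\Delta|d|^2+\|\eta_L\|^2+\|\eta_R\|^2 .
$$

Equations (9) and (14) give $R(0)=O(\Delta\varepsilon)$, so energy conservation yields

$$
R(t)\le C|\mathcal H(t)-\mathcal H(0)|+C\Delta\varepsilon . \tag{16}
$$

This holds for either sign of $\Lambda$.

**Phase.** Since $\tilde k(0)=0$, we may test (4) with $\tilde k$ in one well and zero in the other. We have $uG_j(1+\xi_j)=uWa_j+O(|u\xi_j|^2)$. Multiplying by $\bar e_j$ and taking the real part gives

$$
-\dot\theta_j\,|\langle\tilde kv_j\rangle|=D_+(\tilde k,a_j)+O(\Delta).
$$

Here $|\langle\tilde kv_j\rangle|=1+O(\varepsilon)$. Equation (13) then gives

$$
\dot\theta_j=O(\sqrt\Delta),\qquad\dot\varphi=-\Lambda z+O(\sqrt\Delta\,\varepsilon). \tag{17}
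$$

**Current.** We parametrize the region between the two medians by $y=\chi$ on the left and $y=-\chi$ on the right. The pair $v_{L,R}$ becomes a single function $v(y)$ on $[-1,1]$, and the contribution of this region to $\sum_jD(v_j)$ is $\Delta\int|v_y|^2dy$. The smoothed imbalance

$$
Z=\tfrac12\langle\chi(|v_L|^2-|v_R|^2)\rangle=z+O(\Delta\ell)
$$

obeys the exact continuity equation

$$
\dot Z=\Delta\int_{-1}^1\operatorname{Im}(\bar vv_y)\,dy. \tag{18}
$$

In this coordinate, the decomposition of $\xi_j$ reads

$$
v=\tfrac12(1+y)e_L+\tfrac12(1-y)e_R+\rho+p,\qquad\rho=d\zeta+e_j\eta_j,\qquad p=e_j\langle a_j\rangle\tilde k .
$$

We have $\sup|p|=O(\varepsilon)$ and $\int|p_y|^2dy=O(1)$. After an integration by parts, $p$ therefore contributes $O(\varepsilon)$ to the integral in (18). We also have $\rho(\pm1)=O(\sqrt\Delta)$ and $\sup|\rho|^2+\int|\rho_y|^2dy\le CR/\Delta$. Expanding (18) gives

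$$
\dot Z=\Delta\sin\varphi+\Delta\operatorname{Im}\left[(e_L-e_R)\int\bar\rho\,dy\right]+O(R+\Delta\varepsilon). \tag{19}
$$

A direct bound on the term linear in $\rho$ is too weak to close the argument. However, this term is almost a time derivative. Set $Y=\sum_j\langle(1-\chi^2)v_j\rangle$, which is $O(\Delta\ell)$ by (9). Testing (4) with $f_L=f_R=1-\chi^2$ and using $\sup|G_j|=O(\sqrt\Delta)$, we find

$$
i\dot Y=-2\Delta\int yv_y\,dy+O(\Delta\varepsilon)=2\Delta\int\rho\,dy+O(\Delta\varepsilon).
$$

Define $\tilde Z=Z+\frac12\operatorname{Re}[(e_L-e_R)\bar Y]$. Since $\dot\theta_jY=O(\Delta\varepsilon)$, the linear term cancels:

$$
\tilde Z=z+O(\sqrt\Delta\,\varepsilon),\qquad\frac{d\tilde Z}{dt}=\Delta\sin\varphi+O(R+\Delta\varepsilon). \tag{20}
$$

**Closing the estimates.** Equations (17) and (20) imply

$$
\left|\frac d{dt}\mathcal H(\tilde Z,\varphi)\right|\le C\sqrt\Delta\,(R+\Delta\varepsilon).
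$$

Replacing $z$ by $\tilde Z$ changes $\mathcal H$ by $O(\Delta\varepsilon)$. Hence (16) and Gronwall's inequality give $R\le C\Delta\varepsilon\,e^{C\sqrt\Delta t}$.

We now compare with the pendulum

$$
\dot z_p=\Delta\sin\varphi_p,\qquad\dot\varphi_p=-\Lambda z_p,\qquad z_p(0)=z_0,\quad\varphi_p(0)=0. \tag{21}
$$

In the variables $(\tilde Z/\sqrt\Delta,\varphi)$ and the time $\sqrt\Delta\,t$, Eqs. (17) and (20) are this Lipschitz system with a forcing $O(\varepsilon e^{C\sqrt\Delta t})$. A second use of Gronwall's inequality gives

$$
\boxed{\ \frac{|z(t)-z_p(t)|}{\sqrt\Delta}+|\varphi(t)-\varphi_p(t)|\le C\sqrt\Delta\,\ln(1/\Delta)\,e^{C\sqrt\Delta\,t}.\ } \tag{22}
$$

For $t\le c\ell/\sqrt\Delta$ with $c$ small, both the right-hand side and $R/\Delta$ are $O(\Delta^{1/4}\ell)$.

It remains to fix $K_1$. Conservation of $\mathcal H$ in (21) gives $z_p^2\le z_0^2+4K\Delta$, and we have $|c_j|\le1+|d|$. For small $\Delta$, the decomposition of $\xi_j$ therefore gives $\|\xi_j\|\le C_0\sqrt\Delta$, with $C_0$ independent of $K_1$. We choose $K_1=2C_0$. By continuity, the assumed bound then persists over the whole interval.

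We have proved the following. *For a weak link satisfying (5) and $|\Lambda|\ge1/K$, every solution of Eq. (1) with initial data (14) obeys (22) for $0\le t\le c\ln(1/\Delta)/\sqrt\Delta$.* The proof also applies with the LHY term omitted.

## IV. Bogoliubov excitations

The frequency of small oscillations can be obtained without a lower bound on $|\Lambda|$. Linearization of Eq. (1) shows that the squared frequencies are the eigenvalues of $L(L+W)$. Even modes have real frequencies when $\kappa>0$. Odd modes correspond to $f(0)=0$, and the lowest one is given by

$$
\omega_J^2=\min_{f(0)=0}\frac{D_+(f)}{S(f)},\qquad S(f)=\sup_{p(0)=0}\frac{\langle fp\rangle^2}{D(p)}, \tag{23}
$$

where $S$ is the quadratic form of $L^{-1}$ on odd functions.

Let $f_*$ minimize $D_+$ subject to $f(0)=0$ and $\langle f\rangle=1$, and call the minimum $\sigma$. Writing $f=k+p$ and using (11), we find exactly

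$$
\sigma=\Lambda+k(0)^2\tau,\qquad\tau=\min\{D_+(p):\langle p\rangle=0,\ p(0)=1\}>0. \tag{24}
$$

Any $f$ in (23) can be written as $f=\beta f_*+p$ with $\langle p\rangle=p(0)=0$, and then $D_+(f)=\beta^2\sigma+D_+(p)$. Thus $\omega_J^2$ has the sign of $\sigma$ whenever $\kappa>0$. In particular, instability requires $d\mu/dN<0$ at any barrier height.

For a weak link, we apply (10) to $\zeta_0=\zeta-\langle\zeta\rangle$. It gives

$$
D_+(\zeta_0)=\Delta[1+O(\varepsilon)],\qquad\Delta\,p(0)=D_+(\zeta_0,p)+O(\Delta\ell\|p\|).
$$

Maximizing the second expression over $\langle p\rangle=0$ and $D_+(p)=1$ gives $\Delta/\sqrt\tau=\sqrt\Delta\,[1+O(\varepsilon)]$. Hence $\tau=\Delta[1+O(\varepsilon)]$, and consequently $\|f_*\|\le C$.

To evaluate $S$, split its test function into a multiple of $\chi$ and a part that vanishes at both $0$ and $x_*$. The two are $D$-orthogonal by (8), so (6) gives

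$$
0\le S(f)-\langle f\chi\rangle^2/\Delta\le2\langle f^2\rangle/\Gamma .
$$

For $f=\beta f_*+p$, Eq. (9) then gives $\Delta S(f)=\beta^2+O(\sqrt\Delta)(\beta^2+\langle p^2\rangle)$.

The choice $p=0$ shows that $\omega_J^2/\Delta\le\sigma+C\sqrt\Delta|\sigma|$. Conversely, take $\lambda=\sigma-C'\sqrt\Delta|\sigma|$ with $C'$ sufficiently large. Since $D_+(p)\ge\kappa\langle p^2\rangle$, we have $D_+(f)-\lambda\Delta S(f)\ge0$ for every $f$. The two bounds give

$$
\boxed{\ \omega_J^2=\Delta\left\{2N\frac{d\mu}{dN}+\Delta\left(\frac{\partial\ln n(0)}{\partial\ln N}\right)^2[1+O(\varepsilon)]\right\}[1+O(\sqrt\Delta)],\ } \tag{25}
$$

where $n=u^2$. This holds uniformly under (5), including as $N\to0$ and across the instability thresholds.

With $u/\sqrt M$ as the well mode, the TMM frequency of Refs. [3,4] contains $\langle W\rangle$ in place of $\Lambda$. By (12), it omits the relaxation energy $D_+(k-1)$. This quantity belongs to a single well and is not suppressed by weak tunneling.

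## V. Results

We now set $\omega_{\rm ho}=1$, as in Ref. [3], and write $A=\sup u$.

### A. Repulsive interactions

**Revivals.** For $\Lambda>0$, Eq. (21) describes plasma oscillations and self-trapping. For $\Lambda<0$, the symmetric state is the top of the pendulum. Conservation of $\mathcal H$ gives $\dot z_p^2=\frac14\Lambda^2(z_p^2-z_0^2)(z_m^2-z_p^2)$, where $z_m^2=z_0^2+4\Delta/|\Lambda|$. For $z_0\ne0$ the solution is an elliptic function, as in the TMM [7]:

$$
z_p(t)=\frac{z_0}{\operatorname{dn}(|\Lambda|z_mt/2\,|\,\mathsf m)},\qquad\mathsf m=1-\frac{z_0^2}{z_m^2}. \tag{26}
$$

In terms of the complete elliptic integral $\mathsf K$, its period is

$$
T=\frac{4\mathsf K(\mathsf m)}{|\Lambda|z_m}\simeq\frac2{\sqrt{\Delta|\Lambda|}}\ln\frac{4z_m}{|z_0|}\qquad(|z_0|\ll z_m). \tag{27}
$$

The imbalance stays small for a long time, rises to $z_m$ in magnitude, and returns. During each such revival the relative phase slips by $2\pi$. At fixed $z_0/\sqrt\Delta$, Eq. (22) shows that the full equation follows this motion for a number of revivals that grows like $\ln(1/\Delta)$.

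**Verification of the assumptions.** Suppose $s=1$ and $A\le1$. Then $-\frac14\le g(u)\le0$ and $W\ge-\frac18$, so

$$
\mu\le E_0,\qquad\Gamma\ge E_2-E_0-\tfrac14,\qquad\kappa\ge\Gamma-\tfrac18. \tag{28}
$$

The square bracket in (3) is at least $-\frac29$. For $v\ge0$ with $\langle v^2\rangle=1$, we have $D(v)\ge\Gamma(1-\langle v\rangle^2)\ge\frac\Gamma2\langle(v-1)^2\rangle$. Also, $F(v)\ge F(|v|)$. Thus, if $\Gamma>\frac49$, the state $u$ is the unique minimizer among states with $z=0$, up to a phase.

A state with energy below $\mathcal E[u]$ can then never reach $z=0$. By (15), this applies to the revivals above at fixed $z_0/\sqrt\Delta\neq0$ and small $\Delta$. The same well keeps the majority of the atoms for all time.

For an explicit case, take the Gaussian barrier $B=V_0e^{-2x^2/w^2}$ with $V_0=w^{-2}$ and $w$ sufficiently small. Since $\int B\,dx\to\infty$ and $\int Bx^2dx\to0$, it tends to a hard wall. Functions of bounded energy then vanish at the origin in the limit. The min-max principle gives $E_0\to\frac32$ and $E_2\to\frac72$. The ground state $\phi$ of $H$, normalized on the half-line, tends in $H^1$ to $2\pi^{-1/4}xe^{-x^2/2}$.

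Still assuming $A\le1$, write $\psi=u/\sqrt M=\beta\phi+r$ with $r\perp\phi$. The stationary equation is

$$
(H-\mu-\tfrac18)\psi=-[g(u)+\tfrac18]\psi ,
$$

and its right-hand side has $L^2$ norm at most $\frac18$. We project it off $\phi$ and use $E/(E-\frac{13}8)^2<1$ for $E\ge\frac72$. Up to terms that vanish with $w$, this gives

$$
\|r\|_2\le\tfrac1{15},\qquad\|r'\|_2^2\le\tfrac1{32},\qquad\sup|r|\le(\|r\|_2\|r'\|_2)^{1/2}<0.1086 .
$$

In the same limit, $\sup\phi<0.9112$, $I_4=\int\phi^4=3/(2\sqrt{2\pi})$, and $I_6=\int\phi^6=20/(9\sqrt3\pi)$. Convexity and $r\perp\phi$ give

$$
\int\psi^4\ge\left(\tfrac{224}{225}\right)^2I_4-\tfrac4{15}\sqrt{I_6-I_4^2}>0.533 .
$$

The ratio $q=\langle u^2\rangle/\langle u\rangle\ge\langle u^2\rangle^{1/2}$ therefore obeys

$$
0.73\sqrt M\le q\le A\le1.02\sqrt M,\qquad\langle u\rangle\ge0.5\sqrt M. \tag{29}
$$

The lowest even state has $A\le1$ at small $N$. For $N\le1.9$, Eq. (29) improves this to $A<0.995$. Uniqueness and compactness of minimizers then show that the set of such $N$ with $A\le1$ is both open and closed. Hence (5) and (29) hold for all $N\le1.9$, and $u$ depends continuously on $N$.

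Moreover, $\psi(x)^2\le2\psi(0)^2+Cx$ with $\psi(0)\to0$, while $x_*$ stays away from zero. The integral in (7) diverges, so $\Delta\to0$ as $w\to0$.

Equations (12) and (29) give $\Lambda\le\langle u\rangle(2q-1)<0$ for $N\le0.48$, uniformly in $w$. *For every fixed $0<N\le0.48$, a sufficiently thin barrier of this family therefore produces the revivals (26), with no further assumption on $u$.*

**Bistability.** For the same barriers, take $N\le1.18$. Then $A<0.79$ and $\Gamma\ge1.7$. Minimizing pointwise in $k$ gives

$$
\Lambda\ge\langle1.7(k-1)^2+Wk^2\rangle\ge\left\langle\frac{1.7\,W}{1.7+W}\right\rangle .
$$

Put $y=2u-1\in[-1,0.58]$, so that $W=uy=y(1+y)/2$. Then

$$
1.8y-(y-0.1)(1.7+W)=0.17+0.15y-0.45y^2-0.5y^3>0 .
$$

Indeed, this cubic exceeds $0.015$ at its local minimum $y\approx-0.736$, and exceeds $0.008$ at $y=0.58$. It follows that

$$
\Lambda>\tfrac{17}9\langle u\rangle(q-0.55). \tag{30}
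$$

For $q\ge0.55$, Eq. (24) gives $\sigma>0$. Together with $\kappa>0$, this makes $u$ a strict local energy minimum up to a phase, with $\omega_J^2>0$.

Now insert the fully polarized trial state $v_L=\sqrt2\,\chi/\langle\chi^2\rangle^{1/2}$, $v_R=0$ into (3). Since $\|v_L-\sqrt2\|=O(\sqrt\Delta)$,

$$
\frac{\mathcal E-\mathcal E[u]}M=\langle u\rangle(q-q_c)+O(\sqrt\Delta),\qquad q_c=\tfrac43(\sqrt2-1)=0.55228\ldots \tag{31}
$$

For $0.55\le q\le0.552$ and small $w$, this is negative. Every ground state then has $z\ne0$. By (29), $q$ passes continuously through this range as $N$ goes from $0.58$ to $1.18$.

*There is therefore an interval of $N$ inside $(0.58,1.18)$ on which the symmetric state is stable although every ground state is polarized.* The onset of revivals and the polarization of the ground state are distinct transitions. As an estimate only, freezing $\psi=\phi$ places them at $N\approx0.79$ and $N\approx0.97$.

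**Large particle number.** For any fixed barrier, symmetry is restored at large $N$. If $u_1$ and $u_2$ are positive solutions with the same $\mu$, their difference is annihilated by

$$
\mathcal T=H-\mu+s(u_1^2+u_1u_2+u_2^2)-u_1-u_2. \tag{32}
$$

For $u_1=u_2$ this operator is $L+W$. We take $u_2(x)=u_1(-x)$. Positivity of $\mathcal T$ on odd functions then implies both that $u_1$ is even and that $\omega_J^2>0$.

For $s=1$, write $m=(u_1+u_2)/2$ and $L_i=H-\mu+g(u_i)$. Then $\mathcal T=\frac12(L_1+L_2)+2m^2-m$. Each $L_i$ is bounded below both by $0$ and by $V-\mu-\frac14$. For any $0<c_1\le1$, we thus have

$$
\mathcal T\ge c_1(V-\mu)+m^2-\tfrac12 . \tag{33}
$$

To bound $m$ from below, let $\mu$ be large and fix $x\ge0$ with $V(x)\le\mu+\mu^{1/3}$. Set $p^2=(\mu-V(x))_++\mu^{1/3}$. Uniformly in $x$ and $|y|\le12$,

$$
U(y)\equiv\frac{V(x-y/p)-\mu}{p^2}=U(0)-\frac{xy}{p^3}+o(1).
$$

Since $U(0)\le1$ and $x/p^3\le2$, we have $U\le26$. If $\mu-V(x)\ge\mu^{1/3}$, then $U(0)\le-\frac12$. Otherwise, $x/p^3\ge2^{-3/2}$. In both cases $U\le-\frac14$ on $[4,12]$.

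Hence $U\le U_*$, where $U_*$ equals $26$ for $y\le4$, equals $-\frac14$ for $y\ge5$, and is linear in between. Let $h$ be the Dirichlet ground state of $-\frac12\partial_y^2+U_*$ on $[-12,12]$, with $\max h=1$. Its eigenvalue is at most $\pi^2/98-\frac14<-\frac18$.

Take the largest $\theta$ with $u_i(x-y/p)\ge\theta h(y)$. The two functions touch at an interior point, where comparison of second derivatives gives $g(u_i)\ge p^2/8$. Thus $\theta^2\ge p^2/8$, and $u_i(x)^2\ge c_1p^2$ with $c_1=h(0)^2/8$. Negative $x$ follows by reflection.

Equation (33) now gives $\mathcal T\ge c_1\mu^{1/3}-\frac12$, which is positive for large $\mu$. Finally, multiplying the stationary equation by $u_i$ and using $u_i^3\le(u_i^2+u_i^4)/2$ gives $N\le\frac12\int(\mu+\frac32-V)_+^2dx$. Large $N$ therefore forces large $\mu$. *For all sufficiently large $N$, every positive stationary state, including the ground state, is symmetric and has $\omega_J^2>0$.*

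### B. Attractive interactions

For $s=-1$ we have $W<0$, so (12) gives $\Lambda<0$ whenever (5) holds. The analogue of (28) is $\Gamma\ge\kappa\ge E_2-E_0-2A-3A^2$. This verifies (5) for the thin barriers whenever $A\le\frac12$, and thus for all small fixed $N$. At such $N$, a sufficiently weak link shows the revivals (26) with period (27).

The opposite order of limits gives a different answer. Fix any barrier and let $N\to0$, with either sign of $s$. A ground state is positive up to a phase and has $H^1$ norm $O(\sqrt N)$, so its maximum $A$ tends to zero. Then $g\le0$ and $\mu\le E_0$. On odd functions, (32) gives

$$
\mathcal T\ge E_1-E_0-2A-3A^2>0 .
$$

The ground state is therefore symmetric and has $\omega_J^2>0$. The statement of Ref. [3] that the attractive liquid always localizes fails at small $N$, as one would expect from the results for pure power nonlinearities [22].

Equation (25) locates this lower threshold. At small $N$ we have $\Lambda=-\alpha\sqrt{N/2}+O(N)$ and $k(0)=1+O(\sqrt N\ell)$, where $\alpha=\int_0^\infty(u/\sqrt M)^3dx$. The constant $\alpha$ is bounded below because the variance of $x$ in one well is at most $1/(2\Gamma)$. For either sign of $s$, the frequency thus vanishes at

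$$
N_-=\frac{2\Delta^2}{\alpha^2}\,[1+O(\varepsilon)]. \tag{34}
$$

This confirms the small root of the TMM frequency. For a weak link it lies at very small $N$, where a numerical scan can easily miss it.

## VI. Conclusions

We derived the Josephson equations from the extended Gross-Pitaevskii equation at finite interaction strength, with the error bound (22), and obtained the frequency (25) uniformly down to the noninteracting limit. Localization revivals are rotations of the Josephson pendulum at negative compressibility, with amplitude and period given by (26) and (27). For repulsive interactions, the instability is confined to a bounded range of particle numbers. For thin barriers, the symmetric state can be stable while the ground state is polarized, so Josephson oscillations do not certify a symmetric ground state.

The dynamical estimate covers a logarithmically growing number of periods and excludes the neighborhood of $\Lambda=0$. We have not optimized its constants, so it gives no numerical error bar for the particular barriers of width $w=0.5$ simulated in Ref. [3]. The explicit ranges of $N$ in Sec. V A are proved for thin barriers. Longer times and the quasi-one-dimensional crossover remain open.
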